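\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Disjoint cliques have the most percolation clusters\\ and the fewest forests of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $d\ge 2$ and $p\in(0,1)$, and let $n$ be a large multiple of $d+1$. We prove that, among $d$-regular graphs on $n$ vertices, the number of clusters of bond percolation with parameter $p$ is stochastically largest for the disjoint union of copies of $K_{d+1}$. The same graph has the fewest forests with $j$ edges, simultaneously for all $j$, and it minimizes the absolute value of every coefficient of the chromatic polynomial. The proofs use a sharp and stable comparison with cliques for the Tutte polynomial of an arbitrary graph, valid in the whole quadrant $x>1$, $y\ge 0$. In particular, cliques minimize the random-cluster partition function for every cluster weight $0<q<1$. The comparison is obtained from a minimum principle for external fields.
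\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection*{Extremal problems for regular graphs}

Which $d$-regular graph has the most, or the fewest, substructures of a given kind? Such questions come in two strengths. The weaker form compares partition functions, that is, generating polynomials evaluated at a positive point. The stronger form compares the polynomials coefficient by coefficient. Its best known instances are the conjectures of Kahn \cite{Kahn} and of Friedland, Krop and Markstr\"om \cite{FKM}, that a disjoint union of copies of $K_{d,d}$ has the most independent sets and the most matchings of each size. Davies, Jenssen and Perkins \cite{DJP} proved both for large graphs.

This paper concerns substructures defined by connectivity, for which the natural candidate is a disjoint union of cliques. All our graphs are finite and simple. For $G=(V,E)$ we write $d_v$ for the degree of $v$, and $G_p$ for the random spanning subgraph that keeps each edge independently with probability $p$. The number of components of $G_p$ is $k(G_p)$. For integer $q\ge2$, the quantity $\E[q^{k(G_p)}]$ is a normalization of the partition function of the ferromagnetic Potts model, and the weaker question has the following answer.

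\begin{thm}[Sah, Sawhney, Stoner and Zhao \cite{SSSZ}]\label{thm:sssz}
For every graph $G$, every $p\in(0,1)$ and every integer $q\ge 2$,
\begin{equation}\label{eq:sssz}
\E\big[q^{k(G_p)}\big]\le \prod_{v\in V}\E\big[q^{k((K_{d_v+1})_p)}\big]^{1/(d_v+1)} .
\end{equation}
\end{thm}

Lee and Seo \cite{LeeSeo} have shown that cliques minimize antiferromagnetic models. Both results concern spin systems, and neither applies to forests or to $q<1$. For forests, most of the work on regular graphs has been on the maximum \cite{KaSc,BCL,BeCs,WLD}. The minimum of the total number of forests has been studied by Xu and Xu \cite{XuXu} for connected graphs with degrees at most four. We know of no published solution of the stronger question, either for clusters or for forests.

We answer both for large graphs. Write $K=K_{d+1}$, and let $bK$ be the disjoint union of $b$ copies of $K$.

\begin{thm}\label{thm:perc}
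For every $d\ge2$ and $p\in(0,1)$ there is $b_0$ with the following property. If $b\ge b_0$ and $G$ is a $d$-regular graph on $b(d+1)$ vertices, then
\[
\Pp\big(k(G_p)\ge j\big)\le \Pp\big(k((bK)_p)\ge j\big)\qquad\text{for all } j .
\]
\end{thm}

Let $f_j(G)$ be the number of acyclic sets of $j$ edges of $G$. Write the chromatic polynomial of an $n$-vertex graph $G$ as $\sum_j(-1)^jw_j(G)x^{n-j}$.

\begin{thm}\label{thm:forests}
For every $d\ge2$ there is $b_0$ with the following property. If $b\ge b_0$ and $G$ is a $d$-regular graph on $b(d+1)$ vertices, then
\[
f_j(G)\ge f_j(bK)\qquad\text{and}\qquad w_j(G)\ge w_j(bK)\qquad\text{for all } j .
\]
\end{thm}

\subsection*{The Tutte polynomial and the random-cluster model}

The lower tail of $k(G_p)$ is governed by $\E[q^{k(G_p)}]$ with $0<q<1$. So we need a counterpart of Theorem~\ref{thm:sssz} in that range, and we need it with room to spare. For $A\subseteq E$, let $k(A)$ be the number of components of $(V,A)$, and let $s(A)=|A|-|V|+k(A)$ be its \emph{surplus}. For $z>0$ and $y\ge0$ put
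\[
Z_G(z,y)=\sum_{A\subseteq E}z^{k(A)}(y-1)^{s(A)},\qquad q=z(y-1),
\]
with the convention $0^0=1$. Thus $Z_G(z,y)=z^{k(E)}T_G(z+1,y)$, where $T_G$ is the Tutte polynomial. If $G$ has $n$ vertices, then
\begin{equation}\label{eq:special}
Z_G(z,1)=\sum_jf_j(G)z^{n-j},\qquad Z_G(z,0)=\sum_jw_j(G)z^{n-j},
\end{equation}
and for $y=1/(1-p)$,
\begin{equation}\label{eq:rc}
Z_G(z,y)=(y-1)^{-n}\,y^{|E|}\;\E\big[q^{k(G_p)}\big].
\end{equation}
Let $\nu(G)$ be the number of vertices of $G$ whose component is not a complete graph.

\begin{thm}\label{thm:tutte}
Let $\Delta\ge2$, and let $\mathcal K$ be a compact set of pairs $(z,y)$ with $z>0$, $y\ge0$ and $q\ne1$. There is $c>0$ such that, for all $(z,y)\in\mathcal K$ and all graphs $G$ of maximum degree at most $\Delta$,
\begin{align*}
Z_G(z,y)&\ge e^{c\nu(G)}\prod_{v\in V}Z_{K_{d_v+1}}(z,y)^{1/(d_v+1)}&&\text{if } q<1,\\
Z_G(z,y)&\le e^{-c\nu(G)}\prod_{v\in V}Z_{K_{d_v+1}}(z,y)^{1/(d_v+1)}&&\text{if } q>1 .
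\end{align*}
\end{thm}

Here $G$ need not be regular or large. The prefactors in \eqref{eq:rc} cancel from the two sides. Hence \eqref{eq:sssz} is reversed for every $q\in(0,1)$, with equality only for disjoint unions of cliques. At $(z,y)=(1,0)$, Theorem~\ref{thm:tutte} strengthens the lower bound $\prod_v((d_v+1)!)^{1/(d_v+1)}$ of Goddard, Kenyon, King and Schulman \cite{GKKS} on the number of acyclic orientations.

The idea of the proof is as follows. We give each vertex an external field, so that differentiating in the field at $v$ deletes $v$ and raises the fields of its neighbors. We then look at the fields for which the comparison with cliques is least favorable. There, each vertex gives an inequality between $G$ and $G-v$, with an error term that is a discrete Laplacian. The errors cancel when we sum over the vertices.

Strengthening such an inequality by vertex weights, in order to remove one vertex at a time, is the approach of \cite{SSSZ}, and derivatives of clique partition functions are used in \cite{LeeSeo}. Maximum principles in the external field have been applied to correlation inequalities for ferromagnets in \cite{ABBD,Ho}. The passage from stability to coefficients follows the strategy of Davies, Jenssen, Perkins and Roberts \cite{DJPR}, and as in \cite{DJP} the smallest sizes are treated by a convergent expansion.

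\subsection*{Plan of the paper}

Section~\ref{sec:fields} introduces the fields and the two identities that we need. Section~\ref{sec:minimum} contains the minimum principle and the proof of Theorem~\ref{thm:tutte}. In Section~\ref{sec:cliquefree} we prove Theorems~\ref{thm:perc} and~\ref{thm:forests} for graphs that have no component $K_{d+1}$. This restriction is removed in Section~\ref{sec:general}.

\section{External fields and vertex deletion}\label{sec:fields}

Fix $z>0$ and $y\ge0$. Let $I=\{t\ge0:1+(y-1)t\ge0\}$, which is an interval containing $[0,1]$, and define
\[
s\oplus t=s+t+(y-1)st .
\]
This operation is commutative and associative, with identity $0$, and
\begin{equation}\label{eq:mult}
1+(y-1)(s\oplus t)=\big(1+(y-1)s\big)\big(1+(y-1)t\big).
\end{equation}
Since $s\oplus t=s+t(1+(y-1)s)$, it maps $I\times I$ to $I$, and is non-decreasing there in each variable. For an integer $e\ge0$, the $\oplus$-sum of $e$ copies of $1$ is
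\begin{equation}\label{eq:bracket}
[e]:=1+y+\dots+y^{e-1}=\sum_{i\ge1}\binom ei(y-1)^{i-1}.
\end{equation}

A \emph{field} on $G=(V,E)$ is a vector $t\in I^V$. For $C\subseteq V$ let $t(C)=\bigoplus_{v\in C}t_v$, and set
\[
\Phi_G(t)=\sum_{A\subseteq E}(y-1)^{s(A)}\prod_{C}\big(z+t(C)\big),
\]
where the product runs over the vertex sets of the components of $(V,A)$. For the graph with no vertices, $\Phi=1$. The polynomial $\Phi_G$ is affine in each $t_v$, it is multiplicative over the components of $G$, and $\Phi_G(0)=Z_G(z,y)$. We write $\partial_v$ for $\partial/\partial t_v$.

When $y<1$ the terms of $\Phi_G$ have both signs, but they can be grouped into non-negative ones. For non-empty $C\subseteq V$, let $\omega(C)$ be the sum of $(y-1)^{|A|-|C|+1}$ over the edge sets $A$ of connected spanning subgraphs of $G[C]$. Depth-first search assigns a spanning tree to every connected graph on $C$. The graphs assigned to a tree $T$ are exactly those obtained by adding to $T$ an arbitrary subset of a set $\mathcal P(T)$ of non-tree pairs, which depends only on $T$ (Gessel and Wang \cite{GeWa}; see also \cite[Section~2]{ABG}). Summing over these subsets gives
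\begin{equation}\label{eq:dfs}
\omega(C)=\sum_{T}y^{|\mathcal P(T)\cap E|}\ \ge 0,
\end{equation}
where $T$ runs over the spanning trees of $G[C]$. Therefore
\begin{equation}\label{eq:partitions}
\Phi_G(t)=\sum_{\pi}\prod_{C\in\pi}\omega(C)\big(z+t(C)\big)\ >0,
\end{equation}
where $\pi$ runs over the partitions of $V$. The inequality is strict because of the partition into singletons.

Given a field $t$ on $G$ and a vertex $v$, define the field $t^v$ on $G-v$ by $t^v_u=t_u\oplus1$ if $u$ is a neighbor of $v$, and $t^v_u=t_u$ otherwise.

\begin{lem}\label{lem:delete}
For every field $t$ and every vertex $v$, we have $\partial_v\Phi_G(t)=\Phi_{G-v}(t^v)$.
\end{lem}

\begin{proof}
Fix a set $A'$ of edges of $G-v$. Let $C_1,\dots,C_k$ be its components, and suppose that $v$ has $e_i$ neighbors in $C_i$. Consider the extensions of $A'$ by edges at $v$ that join $v$ to exactly those $C_i$ with $i\in J$. Using $\ell\ge1$ edges between $v$ and $C_i$ raises the surplus by $\ell-1$. So by \eqref{eq:bracket}, the sum of $(y-1)^{s(A)}$ over these extensions is $(y-1)^{s(A')}\prod_{i\in J}[e_i]$.

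By \eqref{eq:mult}, the weight of the component of $v$ has derivative $\prod_{i\in J}(1+(y-1)t(C_i))$ with respect to $t_v$. Summing over $J$, we see that $A'$ contributes to $\partial_v\Phi_G(t)$ the amount
\[
(y-1)^{s(A')}\prod_{i=1}^k\Big(z+t(C_i)+[e_i]\big(1+(y-1)t(C_i)\big)\Big)
=(y-1)^{s(A')}\prod_{i=1}^k\Big(z+\big(t(C_i)\oplus[e_i]\big)\Big).
\]
It remains to note that $t(C_i)\oplus[e_i]=t^v(C_i)$.
\end{proof}

The next lemma is responsible for the change of direction at $q=1$.

\begin{lem}\label{lem:boundary}
If $t_v=0$, then $\Phi_G(t)-z\,\partial_v\Phi_G(t)$ equals $1-q$ times a non-negative number. If $t=0$, it vanishes.
\end{lem}

\begin{proof}
Use \eqref{eq:partitions}, and let $C$ be the block of $\pi$ containing $v$. Only the factor $z+t(C)$ depends on $t_v$, and at $t_v=0$ its derivative is $1+(y-1)t(C)$. Now
\[
z+t(C)-z\big(1+(y-1)t(C)\big)=(1-q)\,t(C),
\]
and all the other factors are non-negative.
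\end{proof}

We finish this section with the functions to which $\Phi_G$ will be compared. For $s\in I$ define
\[
g_d(s)=\Phi_{K_{d+1}}(s,\dots,s)^{1/(d+1)}\quad(d\ge0),\qquad r_d(s)=\frac{g_{d-1}(s\oplus1)}{g_d(s)}\quad(d\ge1),
\]
and put $r_0=1$. For $d\geq 1$, Lemma~\ref{lem:delete} shows that $g_d^{\,d+1}$ has derivative $(d+1)g_{d-1}(s\oplus1)^d$. Also $g_0(s)=z+s$. Together with Lemma~\ref{lem:boundary}, this gives, for all $d\ge0$,
\begin{equation}\label{eq:ode}
g_d'(s)=r_d(s)^d\qquad\text{and}\qquad \frac{g_d'(0)}{g_d(0)}=\frac1z .
\end{equation}

\section{A minimum principle}\label{sec:minimum}

\subsection{Comparison with cliques}

Throughout this section $q\ne1$, and $\eps\in\{-1,1\}$ is the sign of $1-q$. Define
\[
D_G(t)=\eps\Big(\log\Phi_G(t)-\sum_{v\in V}\log g_{d_v}(t_v)\Big).
\]
This is additive over the components of $G$, and Theorem~\ref{thm:tutte} asserts that $D_G(0)\ge c\nu(G)$. For a field $\bar t$, let $[0,\bar t\,]$ be the box $\prod_v[0,\bar t_v]$.

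\begin{prop}\label{prop:min}
Let $G$ have $n\ge1$ vertices, and suppose that $t$ minimizes $D_G$ on a box $[0,\bar t\,]$. Then
\begin{equation}\label{eq:min}
D_G(t)\ge\frac1n\sum_{v\in V}D_{G-v}(t^v).
\end{equation}
If equality holds, then $\partial_vD_G(t)=0$ for every $v$.
\end{prop}

\begin{proof}
Abbreviate $g_{d_v}(t_v)$ and $r_{d_v}(t_v)$ to $g(v)$ and $r(v)$. By Lemma~\ref{lem:delete} and \eqref{eq:ode}, we have $\partial_vD_G(t)=\eps(\sigma_v-\sigma_v^*)$, where
\[
\sigma_v=\frac{\Phi_{G-v}(t^v)}{\Phi_G(t)}>0,\qquad \sigma_v^*=\frac{r(v)^{d_v}}{g(v)}>0 .
\]
We claim that $\eps(\sigma_v-\sigma^*_v)\le0$ for every $v$. If $t_v>0$, this holds because $t_v$ can be decreased inside the box. If $t_v=0$, then $\sigma^*_v=1/z$, and the claim follows from Lemma~\ref{lem:boundary}.

On passing from $(G,t)$ to $(G-v,t^v)$, the product $\prod_ug(u)$ loses the factor $g(v)$, and the factor of each neighbor $u$ of $v$ is multiplied by $r(u)$. Hence
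\[
D_{G-v}(t^v)-D_G(t)+\eps\sum_{u\sim v}\big(\log r(u)-\log r(v)\big)=\eps\log\frac{\sigma_v}{\sigma_v^*}\le0 .
\]
Sum this over $v$. Each edge contributes two opposite terms to the double sum, which therefore vanishes. We obtain \eqref{eq:min}, with equality only if $\sigma_v=\sigma_v^*$ for all $v$.
\end{proof}

\begin{cor}\label{cor:nonneg}
We have $D_G(t)\ge0$ for every graph $G$ and every field $t$. If $D_G(t)=0$, then $D_{G-v}(t^v)=0$ and $\partial_vD_G(t)=0$ for every $v$.
\end{cor}

\begin{proof}
For the graph with no vertices, $D=0$. The first claim follows by induction on the number of vertices, on applying Proposition~\ref{prop:min} to a minimizer of $D_G$ on the compact box $[0,t]$. If $D_G(t)=0$, then $t$ is itself such a minimizer. So \eqref{eq:min} is an equality, and all its terms vanish.
\end{proof}

\subsection{Stability}

We will iterate \eqref{eq:min} until the graph has broken into small pieces, and collect a fixed gain from each piece that is a path on three vertices.

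\begin{lem}\label{lem:path}
Let $P$ be the path on three vertices. Then $D_P(t)>0$ for every field $t$.
\end{lem}

\begin{proof}
Label the vertices $1,2,3$ in order, and suppose that $D_P(t)=0$. Apply Corollary~\ref{cor:nonneg} to $(P,t)$, and then to the graph and field obtained by deleting vertex $3$. In both, vertex $1$ has degree one and field $t_1$. By Lemma~\ref{lem:delete}, it follows that
\[
\partial_1\log\Phi_P=g_1'(t_1)/g_1(t_1)=\partial_1\log\partial_3\Phi_P
\]
at $t$. In other words, $\Phi_P\,\partial_1\partial_3\Phi_P-\partial_1\Phi_P\,\partial_3\Phi_P=0$.

Put $x=z+1$, $B=z+t_2$ and $\lambda=1+(y-1)t_2$. Expanding the definition gives
\[
\Phi_P(t)=x^2B+x(B+\lambda)(t_1+t_3)+\big(B+(y+1)\lambda\big)t_1t_3 ,
\]
and so
\[
\Phi_P\,\partial_1\partial_3\Phi_P-\partial_1\Phi_P\,\partial_3\Phi_P=x^2\lambda\big((y-1)B-\lambda\big)=x^2\lambda(q-1).
\]
Thus $\lambda=0$. This forces $y<1$, and $t_2\oplus s=t_2$ for all $s$.

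For a single edge we have $\Phi_{K_2}(s,s')=zx+x(s+s')+yss'$, whence
\[
\Phi_{K_2}(s,s')^2-\Phi_{K_2}(s,s)\,\Phi_{K_2}(s',s')=x(1-q)(s-s')^2 .
\]
So $D_{K_2}(s,s')=0$ only if $s=s'$. Deleting either end of $P$ and using Corollary~\ref{cor:nonneg}, we conclude that $t_1=t_2=t_3$. Every non-empty set of vertices now has weight $B$, and therefore
\[
\Phi_P(t)=B(B+1)^2,\qquad g_1(t_2)^2=B(B+1),\qquad g_2(t_2)^3=(B+1)^3+(y-1)B-1 .
\]
The equation $D_P(t)=0$ gives $g_2(t_2)=B+1$, that is, $(y-1)B=1$. This is impossible, since $y<1$ and $B>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
For $S\subseteq V$ and $u\in S$, let $e_S(u)$ be the number of neighbors of $u$ outside $S$. Let $\mathcal B_S$ be the box of fields on $G[S]$ with $0\le t_u\le[e_S(u)]$ for all $u\in S$, and put
\[
\delta(S)=\min_{t\in\mathcal B_S}D_{G[S]}(t).
\]
Then $\delta(V)=D_G(0)$. If $t\in\mathcal B_S$ and $v\in S$, then $t^v\in\mathcal B_{S\setminus\{v\}}$, because $[e]\oplus1=[e+1]$. So for non-empty $S$, Proposition~\ref{prop:min} gives
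\[
\delta(S)\ge\frac1{|S|}\sum_{v\in S}\delta(S\setminus\{v\}).
\]
It follows that the average of $\delta$ over the subsets of size $i$ is non-decreasing in $i$. Hence $D_G(0)\ge\E[\delta(S)]$, where $S$ is a uniformly random subset of $V$.

Let $c_0$ be the minimum of $D_P(t)$ over $(z,y)\in\mathcal K$ and $0\le t_1,t_2,t_3\le[\Delta]$. By Lemma~\ref{lem:path} and compactness, $c_0>0$. By additivity and Corollary~\ref{cor:nonneg}, $\delta(S)$ is at least $c_0$ times the number of components of $G[S]$ isomorphic to $P$. A given induced copy of $P$ in $G$ is such a component with probability at least $2^{-3\Delta}$.

Finally, every vertex $v$ of a non-complete component lies in an induced copy of $P$. Indeed, either some vertex is at distance two from $v$, or $v$ is adjacent to all the other vertices of its component, two of which are non-adjacent. So there are at least $\nu(G)/3$ induced copies, and we may take $c=2^{-3\Delta}c_0/3$.
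\end{proof}

\section{Graphs without clique components}\label{sec:cliquefree}

From now on $d\ge2$ is fixed. In this section $H$ is a $d$-regular graph with $n=b(d+1)$ vertices and $m=dn/2$ edges, \emph{no component of which is $K$}. Then $\nu(H)=n$, and the product in Theorem~\ref{thm:tutte} equals $Z_{bK}(z,y)$. Every component of $H$ has at least $d+2$ vertices, so the number of components satisfies
\begin{equation}\label{eq:fewcomp}
k(H)\le \frac n{d+2}=b-\zeta n,\qquad\text{where }\zeta=\frac1{(d+1)(d+2)} .
\end{equation}
Constants may depend on $d$ and on $y$ (or $p$), but not on $b$ or $H$.

\subsection{Subgraphs of small rank}

Fix $y\ge0$. For any graph $G=(V,E)$ write
\[
F_G(\beta)=\beta^{|V|}Z_G(1/\beta,y)=\sum_{j\ge0}a_j(G)\beta^j .
\]
By \eqref{eq:special}, $a_j=f_j$ when $y=1$, and $a_j=w_j$ when $y=0$. When $y=1/(1-p)$, \eqref{eq:rc} gives
\begin{equation}\label{eq:aprob}
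\Pp\big(k(G_p)=|V|-j\big)=y^{-|E|}(y-1)^j\,a_j(G).
\end{equation}
The gain in Theorem~\ref{thm:tutte} disappears as $\beta\to0$, so small $j$ needs a separate argument.

\begin{lem}\label{lem:small}
There is $\eta\in(0,1)$ such that, for all $j\le\eta n$, we have $a_j(H)\ge a_j(bK)$ if $y\le1$, and $a_j(H)\le a_j(bK)$ if $y>1$.
\end{lem}

\begin{proof}
We first control $\log F_G$ near the origin, by the standard induction for polymer models (see, for example, \cite{Sokal}). Let $G$ have maximum degree at most $d$, and let $v$ be a vertex. By \eqref{eq:partitions},
\[
F_G(\beta)=\sum_{C\ni v}\omega(C)\beta^{|C|-1}F_{G-C}(\beta).
\]
A connected set $C\ni v$ of size $i+1\ge2$ is the range of a walk of length $2i$ from $v$, and it spans at most $di$ edges. By \eqref{eq:dfs}, the sum of $\omega(C)$ over these sets is therefore at most $L^i$, where $L=d^2(2+2y)^d$.

Put $M=6L$, and let $\beta$ be complex with $|\beta|\le1/M$. We claim that $F_{G-v}(\beta)\neq0$ and $|F_G(\beta)/F_{G-v}(\beta)-1|\le1/2$. Assume this for all smaller graphs. Then $F_{G-v}(\beta)\ne0$, and $|F_{G-C}(\beta)/F_{G-v}(\beta)|\le2^{|C|-1}$ for $C\ni v$. Consequently
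\[
\left|\frac{F_G(\beta)}{F_{G-v}(\beta)}-1\right|\le\sum_{i\ge1}(2L|\beta|)^i\le\frac12 ,
\]
which proves the claim.

Removing the vertices one by one, we may write $F_G=\exp(|V|\psi_G)$. Here $\psi_G$ is analytic on the disc $|\beta|\le1/M$, has modulus at most $\log 2<1$ there, and vanishes at $0$. Its Taylor coefficients are real, and the $i$-th has modulus at most $M^i$. If $G$ is $d$-regular, the first is $d/2\ge1$.

Next we compare the lowest coefficients. For $G\in\{H,bK\}$, let $\tau(G)$ be the number of triangles. Then
\[
a_0=1,\qquad a_1=m,\qquad a_2=\binom m2+(y-1)\tau(G),
\]
and $a_3=\binom m3-\tau(G)$ if $y=1$. Each vertex of $H$ lies in fewer than $\binom d2$ triangles, so $\tau(bK)-\tau(H)\ge n/3$. Hence
\[
\psi_H-\psi_{bK}=\sum_{i\ge\ell}\delta_i\beta^i,\qquad|\delta_i|\le2M^i .
\]
Here $\ell=3$ and $\delta_3\ge1/3$ if $y=1$, while $\ell=2$ and $\delta_2/(1-y)\ge1/3$ if $y\ne1$.

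For $\theta\in[0,1]$ write $\psi=\theta\psi_H+(1-\theta)\psi_{bK}=\sum_i\psi_i\beta^i$, and let $u_j=u_j(\theta)$ be the coefficient of $\beta^j$ in $e^{n\psi}$. Then $u_0=1$ and $ju_j=n\sum_{i=1}^ji\psi_iu_{j-i}$. Using the above lower bounds on $|\delta_\ell|$, choose $\eta$, depending only on $d$ and $y$, so small that
\[
\sum_{i\ge2}iM^i(2\eta)^{i-1}\le\frac12\qquad\text{and}\qquad\sum_{i>\ell}2M^i(2\eta)^{i-\ell}<|\delta_\ell| .
\]
We claim that $0<u_{j-1}\le2\eta u_j$ for $1\le j\le\eta n$. If this holds for smaller indices, then $0<u_{j-i}\le(2\eta)^{i-1}u_{j-1}$ for $1\le i\le j$. The recurrence then gives $ju_j\ge nu_{j-1}/2$, as required.

Finally, for $j\le\eta n$, the derivative
\[
\frac{du_j}{d\theta}=n\sum_{i=\ell}^j\delta_iu_{j-i}
\]
vanishes if $j<\ell$. Otherwise it has the sign of $\delta_\ell$, by the claim and the choice of $\eta$. Since $u_j(1)=a_j(H)$ and $u_j(0)=a_j(bK)$, the lemma follows.
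\end{proof}

\subsection{Forests and chromatic coefficients}

\begin{prop}\label{prop:forests}
If $b$ is large enough in terms of $d$, then $f_j(H)\ge f_j(bK)$ and $w_j(H)\ge w_j(bK)$ for all $j$.
\end{prop}

We use two known facts. By Whitney's theorem \cite{Whitney}, $w_j(H)$ is the number of forests with $j$ edges that contain no broken circuit. These forests form a family that is closed under taking subsets and has a member with $\rho:=n-k(H)$ edges. Moreover, both $(f_j(H))_{0\le j\le\rho}$ and $(w_j(H))_{0\le j\le\rho}$ are log-concave sequences \cite{Huh,AHK}.

\begin{proof}
Let $y\in\{0,1\}$, so that $a_j$ is $w_j$ or $f_j$. We have $a_j(bK)=0$ for $j>bd$. So by Lemma~\ref{lem:small} we may assume that $\eta n<j\le bd$. By \eqref{eq:fewcomp}, $\rho\ge bd+\zeta n$, and in particular $a_j(H)>0$.

Put $\beta=a_{j-1}(H)/a_j(H)$. Deleting an edge in all possible ways shows that $ja_j(H)\le ma_{j-1}(H)$, so $\beta\ge2\eta/d$. By log-concavity, $a_j(H)\beta^j$ is the largest of the at most $n$ terms of $F_H(\beta)$.

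Let $\beta_1=2^{d/\zeta}$. If $\beta\le\beta_1$, then Theorem~\ref{thm:tutte} gives $F_H(\beta)\ge e^{cn}F_{bK}(\beta)$, since $q\le0$ and $z=1/\beta$ lies in a fixed compact subset of $(0,\infty)$. If $\beta>\beta_1$, then
\[
\frac{F_H(\beta)}{F_{bK}(\beta)}\ge\frac{\beta^\rho}{2^m\beta^{bd}}\ge2^{dn/2}.
\]
So in both cases, for a constant $c>0$,
\[
a_j(H)\beta^j\ge\frac{F_H(\beta)}n\ge\frac{e^{cn}}n\,a_j(bK)\beta^j .
\]
This proves the proposition as soon as $e^{cn}\ge n$.
\end{proof}

\subsection{The number of percolation clusters}

Fix $p\in(0,1)$ and let $y=1/(1-p)$. Write $X=k(H_p)$ and $Y=k((bK)_p)$.

\begin{prop}\label{prop:perc}
If $b$ is large enough in terms of $d$ and $p$, then $\Pp(X\le j)\ge\Pp(Y\le j)$ for all $j$.
\end{prop}

The proof compares the tails of $X$ and $Y$ by exponential tilting. Theorem~\ref{thm:tutte} is not uniform near $q=1$, and there we use a gap between the means instead.

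\begin{lem}\label{lem:mean}
For every such $H$, large or not, $\E[Y]-\E[X]\ge p^{d+1}\zeta n$.
\end{lem}

\begin{proof}
We have $X=\sum_v1/|C_v|$, where $C_v$ is the cluster of $v$ in $H_p$. Explore from $v$, processing the discovered vertices one at a time. If $i\le d+1$ vertices have been discovered, the vertex being processed has at least $d+1-i$ undiscovered neighbors, and none of the edges joining it to them has been examined. Examine exactly $d+1-i$ of these edges.

The number $N$ of vertices eventually discovered has the same law as the size of the cluster of a vertex in $K_p$. So $\E[1/N]=\E[Y]/n$. Also $N\le\min(|C_v|,d+1)$. Since $v$ lies in a subtree of $H$ with $d+1$ edges, we have $|C_v|\ge d+2$ with probability at least $p^{d+1}$. On this event $1/N-1/|C_v|\ge\zeta$. Summing over $v$ gives the result.
\end{proof}

For $W\in\{X,Y\}$ and $q>0$, write $\E_q[W]$ and $\Var_q(W)$ for the mean and variance of $W$ when its law is biased by $q^W$. This bias turns percolation into the random-cluster model. The function $q\mapsto\E_q[W]$ is continuous and strictly increasing, and its limits at $0$ and $\infty$ are the least and greatest values of $W$.

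\begin{lem}\label{lem:var}
We have $\Var_q(Y)\le dn/4$ for all $q>0$, and $\Var_q(X)\le dn/4$ for $0<q\le1$.
\end{lem}

\begin{proof}
Under the biased law, $Y$ is a sum of $b$ independent variables with values in $[1,d+1]$. So its variance is at most $bd^2/4\le dn/4$.

For $X$ we use two published theorems. Br\"and\'en and Huh \cite[Theorems~2.30 and~4.10]{BH} proved that, for $0<q\le1$, the polynomial
\[
\sum_{A\subseteq E(H)}q^{k(A)}(y-1)^{|A|}\,x_0^{m-|A|}\prod_{e\in A}x_e
\]
is strongly log-concave. (The factor $(y-1)^{|A|}$ is a positive rescaling of the variables.) This property survives polarization \cite[Proposition~3.1]{BH}, which replaces $x_0^i$ by the $i$-th elementary symmetric polynomial in $m$ new variables, divided by $\binom mi$. We obtain a strongly log-concave law on the $m$-element subsets of a set of size $2m$, whose trace on $E(H)$ is the random-cluster measure.

Anari, Liu, Oveis Gharan and Vinzant \cite[Theorem~1.1]{ALOV} proved that, for any such law, the following reversible chain has spectral gap at least $1/m$: delete a uniformly chosen element, and then add an element with probability proportional to the weight of the resulting set. One step of this chain changes the number of clusters by at most $1$. So the Dirichlet form of $X$ is at most $1/2$, and $\Var_q(X)\le m/2$.
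\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perc}]
The claim is trivial for $j<b$, since $Y\ge b$. For $j\ge(1-\eta)n$, Lemma~\ref{lem:small} and \eqref{eq:aprob} give $\Pp(X=i)\le\Pp(Y=i)$ for every $i>j$, and the claim follows. So assume that $b\le j<(1-\eta)n$. All estimates below hold for large $n$, uniformly in $j$ and $H$.

Let $\mu=(\E[X]+\E[Y])/2$. Changing one edge changes the number of clusters by at most $1$. So by Lemma~\ref{lem:mean} and the bounded differences inequality, there is $\kappa>0$ such that
\begin{equation}\label{eq:conc}
\Pp(X\ge\mu)\le e^{-\kappa n}\qquad\text{and}\qquad\Pp(Y\le\mu)\le e^{-\kappa n}.
\end{equation}
Put $h=\sqrt{dn}$. In the cases covered by Lemma~\ref{lem:var}, Chebyshev's inequality shows that $|W-\E_q[W]|\le h$ has biased probability at least $1/2$. Undoing the bias,
\begin{equation}\label{eq:tilt}
\Pp\big(|W-\E_q[W]|\le h\big)\ge\tfrac12\,e^{-h|\log q|}\,q^{-\E_q[W]}\,\E[q^W].
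\end{equation}

\medskip
\noindent\textbf{The upper tail.} Suppose that $j\ge\mu$. We show that $\Pp(Y>j)\ge\Pp(X>j)$. If $j+2h\le\E[Y]$, then \eqref{eq:tilt} with $q=1$ gives $\Pp(Y>j)\ge1/2$, and we are done by \eqref{eq:conc}.

Otherwise, choose $q>1$ with $\E_q[Y]=j+2h$. We have $j+2h\le(1-\eta/2)n$, and $\E_q[Y]/n$ is a function of $q$ that does not depend on $n$ and tends to $1$ at infinity. So this $q$ exists and is at most a constant $q_1$. By \eqref{eq:tilt},
\[
\Pp(Y>j)\ge\tfrac12\,q_1^{-3h}\,q^{-j}\E[q^Y].
\]
If $q\le e^{\kappa/2}$, then
\[
q^{-j}\E[q^Y]\ge q^{-n}\ge e^{\kappa n/2}\,\Pp(X>j)
\]
by \eqref{eq:conc}. If $e^{\kappa/2}<q\le q_1$, then Theorem~\ref{thm:tutte}, \eqref{eq:rc} and Markov's inequality give
\[
q^{-j}\E[q^Y]\ge e^{cn}q^{-j}\E[q^X]\ge e^{cn}\,\Pp(X>j).
\]
Since $h=o(n)$, the required inequality follows in both cases.

\medskip
\noindent\textbf{The lower tail.} Suppose that $j<\mu$. If $j-h\ge\E[X]$, then $\Pp(X\le j)\ge1/2$, and we are again done by \eqref{eq:conc}.

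Otherwise, choose $q<1$ with $\E_q[X]=j-h$. This is possible because $j-h\ge k(H)+\zeta n/2$, by \eqref{eq:fewcomp}. Jensen's inequality gives $1/\E[q^X]=\E_q[q^{-X}]\ge q^{-(j-h)}$, and therefore
\[
q^{\,j-h}\ge\E[q^X]\ge p^mq^{k(H)} .
\]
It follows that $q\ge q_0:=p^{d/\zeta}$. By \eqref{eq:tilt},
\[
\Pp(X\le j)\ge\tfrac12\,q_0^{2h}\,q^{-j}\E[q^X].
\]
If $q\ge e^{-\kappa/2}$, then
\[
q^{-j}\E[q^X]\ge q^n\ge e^{\kappa n/2}\,\Pp(Y\le j)
\]
by \eqref{eq:conc}. If $q_0\le q<e^{-\kappa/2}$, then Theorem~\ref{thm:tutte}, \eqref{eq:rc} and Markov's inequality give
\[
q^{-j}\E[q^X]\ge e^{cn}q^{-j}\E[q^Y]\ge e^{cn}\,\Pp(Y\le j).
\]
In both cases $\Pp(X\le j)\ge\Pp(Y\le j)$ for large $n$.
\end{proof}

\section{General regular graphs}\label{sec:general}

It remains to treat graphs in which all but boundedly many vertices lie in clique components. For these we use the following lemma. It is a simple case of a theorem of Handelman \cite{Handelman}, and we include a proof.

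\begin{lem}\label{lem:polya}
Let $Q$ be a polynomial of degree $d$ whose $d+1$ coefficients are all positive, and let $R$ be a real polynomial that is positive on $(0,\infty)$. Then $Q^\ell R$ has non-negative coefficients for all large $\ell$.
\end{lem}

\begin{proof}
After dividing by a power of the variable, we may assume that $R(0)>0$. By P\'olya's theorem \cite{Polya}, there is then an integer $N$ such that $(1+x)^{dN}R(x)$ has positive coefficients in all degrees from $0$ to $dN+\deg R$.

Write $Q=U+U_1$, where $U=\theta(1+x)^d$ and $\theta>0$ is so small that $U_1$ has non-negative coefficients. In the expansion
\[
Q^\ell R=\sum_i\binom\ell iU^iU_1^{\ell-i}R ,
\]
the terms with $i>N$ have non-negative coefficients. For $\ell\ge N$, the sum of the other terms is
\[
\binom\ell NU_1^{\ell-N}\Big(U^NR+\sum_{i<N}\binom\ell i\binom\ell N^{-1}U^iU_1^{N-i}R\Big).
\]
The polynomial in parentheses has degree at most $dN+\deg R$, and it converges coefficientwise to $U^NR$ as $\ell\to\infty$. So its coefficients are eventually positive.
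\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Let $y\in\{0,1\}$. We may assume that $G$ is not $bK$. Then $G$ is the disjoint union of $(b-b')K$ and a $d$-regular graph $H$ on $b'(d+1)$ vertices, where $b'\ge1$ and $H$ has no component $K$. We have
\[
F_G-F_{bK}=Q^{b-b'}R,\qquad\text{where } Q=F_K\text{ and } R=F_H-F_{b'K},
\]
and we must show that this polynomial has non-negative coefficients. The polynomial $Q$ has degree $d$ and positive coefficients.

By Proposition~\ref{prop:forests}, there is $b_1$ such that $R$ has non-negative coefficients whenever $b'\ge b_1$, and in that case we are done. Up to isomorphism, there are finitely many graphs $H$ with $b'<b_1$. For each of them, $R$ is positive on $(0,\infty)$ by Theorem~\ref{thm:tutte}. So Lemma~\ref{lem:polya} applies to all of them once $b-b_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
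Decompose $G$ in the same way, and let $X=k(H_p)$ and $Y=k((b'K)_p)$. Define the polynomials
\[
Q(q)=\E\big[q^{k(K_p)-1}\big],\qquad R(q)=\frac{\E[q^X]-\E[q^Y]}{1-q}=\sum_{j\ge0}\big(\Pp(X\le j)-\Pp(Y\le j)\big)q^j .
\]
Again $Q$ has degree $d$ and positive coefficients. Percolation on different components is independent, so
\[
\sum_{j\ge0}\Big(\Pp\big(k(G_p)\le j\big)-\Pp\big(k((bK)_p)\le j\big)\Big)q^j=\big(qQ(q)\big)^{b-b'}R(q).
\]
If $b'$ is at least a constant $b_1$, then $R$ has non-negative coefficients by Proposition~\ref{prop:perc}. For each of the finitely many remaining graphs $H$, Theorem~\ref{thm:tutte} and \eqref{eq:rc} show that $R(q)>0$ for all positive $q\ne1$. Moreover $R(1)=\E[Y]-\E[X]>0$, by Lemma~\ref{lem:mean}. Lemma~\ref{lem:polya} completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:tutte} holds for all graphs, but we have proved Theorems~\ref{thm:perc} and~\ref{thm:forests} only for large ones, and the threshold in Theorem~\ref{thm:perc} depends on $p$. We do not know whether both theorems hold for every $b\ge1$.

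One may ask for still more. Keep a uniformly random set of exactly $i$ edges of a $d$-regular graph on $b(d+1)$ vertices. Is the number of components stochastically largest for $bK$, for every $i$? Averaging over $i$ would give Theorem~\ref{thm:perc}. Considering the event that there are exactly $b(d+1)-i$ components would give the inequality for forests.

It would also be interesting to know what happens when triangles are forbidden, where $K_{d,d}$ is the natural candidate. Our minimum principle uses the fact that $g_d'(0)/g_d(0)=1/z$ is an extreme value of the logarithmic derivative in Lemma~\ref{lem:boundary}. The corresponding fact fails for a complete bipartite graph with zero field on only one side, so that case seems to need another idea.

\small
\begin{thebibliography}{99}

\bibitem{ABBD} O.~Abdelghani, R.~Bauerschmidt, T.~Bodineau and B.~Dagallier. The Ding--Song--Sun inequality for a class of even ferromagnets. arXiv:2609.08980, 2026.

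\bibitem{ABG} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt. The continuum limit of critical random graphs. \emph{Probab. Theory Related Fields}, 152:367--406, 2012. arXiv:0903.4730.

\bibitem{AHK} K.~Adiprasito, J.~Huh and E.~Katz. Hodge theory for combinatorial geometries. \emph{Ann. of Math.}, 188:381--452, 2018.

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Ann. of Math.}, 199:259--299, 2024.

\bibitem{BeCs} F.~Bencs and P.~Csikv\'ari. Upper bound for the number of spanning forests of regular graphs. \emph{European J. Combin.}, 110:103677, 2023.

\bibitem{BCL} M.~Borb\'enyi, P.~Csikv\'ari and H.~Luo. On the number of forests and connected spanning subgraphs. arXiv:2005.12752, 2020.

\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann. of Math.}, 192:821--891, 2020.

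\bibitem{DJP} E.~Davies, M.~Jenssen and W.~Perkins. A proof of the Upper Matching Conjecture for large graphs. \emph{J. Combin. Theory Ser. B}, 151:393--416, 2021.

\bibitem{DJPR} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts. Tight bounds on the coefficients of partition functions via stability. \emph{J. Combin. Theory Ser. A}, 160:1--30, 2018.

\bibitem{FKM} S.~Friedland, E.~Krop and K.~Markstr\"om. On the number of matchings in regular graphs. \emph{Electron. J. Combin.}, 15:R110, 2008.

\bibitem{GeWa} I.~Gessel and D.-L.~Wang. Depth-first search as a combinatorial correspondence. \emph{J. Combin. Theory Ser. A}, 26:308--313, 1979.

\bibitem{GKKS} W.~Goddard, C.~Kenyon, V.~King and L.~J.~Schulman. Optimal randomized algorithms for local sorting and set-maxima. \emph{SIAM J. Comput.}, 22:272--283, 1993.

\bibitem{Handelman} D.~Handelman. Deciding eventual positivity of polynomials. \emph{Ergodic Theory Dynam. Systems}, 6:57--79, 1986.

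\bibitem{Ho} F.-H.~Ho. The Ding--Song--Sun inequality via a maximum principle. arXiv:2609.10528, 2026.

\bibitem{Huh} J.~Huh. Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs. \emph{J. Amer. Math. Soc.}, 25:907--927, 2012.

\bibitem{KaSc} N.~Kahale and L.~J.~Schulman. Bounds on the chromatic polynomial and on the number of acyclic orientations of a graph. \emph{Combinatorica}, 16:383--397, 1996.

\bibitem{Kahn} J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combin. Probab. Comput.}, 10:219--237, 2001.

\bibitem{LeeSeo} J.~Lee and J.~Seo. Antiferromagnetic models are clique-minimizing. arXiv:2608.17920, 2026.

\bibitem{Polya} G.~P\'olya. \"Uber positive Darstellung von Polynomen. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 73:141--145, 1928.

\bibitem{SSSZ} A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao. A reverse Sidorenko inequality. \emph{Invent. Math.}, 221:665--711, 2020.

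\bibitem{Sokal} A.~D.~Sokal. Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions. \emph{Combin. Probab. Comput.}, 10:21--77, 2001.

\bibitem{Whitney} H.~Whitney. A logical expansion in mathematics. \emph{Bull. Amer. Math. Soc.}, 38:572--579, 1932.

\bibitem{WLD} T.~Wu, S.~Lu and X.~Dong. A sharp upper bound on the number of spanning forests of regular graphs. arXiv:2610.05722, 2026.

\bibitem{XuXu} S.~Xu and K.~Xu. On asymptotic values for the minimum number of spanning forests in simple regular graphs. arXiv:2605.19707, 2026.

\end{thebibliography}

\end{document}
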